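\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\epi}{{\bf e}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\hess}{\mathrm{hess}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\MF}{{\mathrm{MF}}}
\newcommand{\rmH}{{\mathrm H}}
\newcommand{\HH}{{\mathsf{HH}}}

\begin{document}
\title[Orbifold Jacobian algebras via Euler's identity]
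{Hochschild cohomology and orbifold Jacobian algebras via Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basalaev and Takahashi proved that the orbifold Jacobian algebra of an invertible polynomial $f$
with a diagonal symmetry group $G$ is the Hochschild cohomology ring of the category of
$G$-equivariant matrix factorizations of $f$. We give a short proof in which no determinant is
evaluated. Exactness of a Koszul complex shows that the product of two inverse sectors is, up to an
explicit constant, the determinant of \emph{any} matrix expressing the relevant partial derivatives
of $f$ through the coordinates. By Euler's identity, a rescaled Hessian matrix is one such matrix.
\end{abstract}
\maketitle

\section{Introduction}

The Jacobian algebra $\Jac(f)$ of an isolated hypersurface singularity has two generalizations in
the presence of a finite group $G$ of diagonal symmetries.
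For invertible $f$, Basalaev, Takahashi and Werner \cite{BTW16} constructed an algebra $\Jac'(f,G)$
from a list of axioms. Its structure constants are Hessians, and its invariant part $\Jac(f,G)$ is
the orbifold Jacobian algebra.
Shklyarov \cite{S17} constructed an algebra $\A^*(f,G)$ whose invariant part is the Hochschild
cohomology $\HH^*(\MF_G(f))$ of the dg-category of equivariant matrix factorizations. Its structure
constants $\sigma_{g,h}$ are built from second difference derivatives of $f$.

The two algebras were conjectured to agree in \cite[Appendix~A.1]{S17}, and this was proved by
Basalaev and Takahashi \cite{BT}. The purpose of this note is to give a simpler proof.

\begin{theorem*}[Theorem~\ref{thm:main}]
For every invertible polynomial $f$ and every group $G$ of diagonal symmetries of $f$, there is a
$G$-equivariant isomorphism of $\ZZ/2\ZZ$-graded algebras
\[
\Jac'(f,G)\cong\A^*(f,G).
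\]
Consequently $\Jac(f,G)\cong\HH^*(\MF_G(f))$ as $\ZZ/2\ZZ$-graded algebras.
\end{theorem*}

The difficulty lies in $\sigma_{g,g^{-1}}$. In \cite{BT} the difference derivatives are written out
for chain and for loop polynomials, and $\sigma_{g,g^{-1}}$ is turned into a tridiagonal or a cyclic
tridiagonal determinant. These determinants are evaluated by induction, using the relations of
$\Jac(f)$, and the results are compared with monomial expressions for the Hessians.

We need none of these calculations. Up to sign, $\sigma_{g,g^{-1}}$ is the top power of a $2$-form
$Q$ in a Koszul complex, and the differential of $Q$ is the gradient of $f$. Modulo the Jacobian
ideal, the top power of a $2$-form with this differential does not depend on the form. We may
therefore replace $Q$ by a form made from the Hessian matrix.

\begin{remark}
He, Li and Li \cite{HLL} obtained the cup product for invertible polynomials independently of
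\cite{BT}, by a combinatorial analysis of an explicit homotopy retract. Lee \cite{Lee} recovered
Shklyarov's formula from endomorphisms of Koszul matrix factorizations.

Our proof shares its outer frame with \cite{BT}: reduce to chains and loops, exclude most products
by a symmetry (an idea of \cite[Proposition~34]{BTW16}), and rescale the generators. What is new is
the treatment of $\sigma_{g,g^{-1}}$ in Sections~\ref{sec:det} and~\ref{sec:euler}.
There, Lemma~\ref{lem:koszul} is a variant of the classical fact that the determinant of a
transition matrix between two regular sequences is well defined modulo the smaller ideal; see
Wiebe \cite{W} and \cite[Section~2.3]{BH}. Telescoping identities like those in the proof of
Lemma~\ref{lem:dQ} underlie the constructions of \cite{S17} and \cite{Lee}. Both lemmas are proved
here in full.
\end{remark}

\section{Notation and terminology}

We write $\CC[\bx]=\CC[x_1,\dots,x_n]$, $\partial_i=\partial/\partial x_i$ and
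$\epi[\alpha]=\exp(2\pi\sqrt{-1}\alpha)$. For $f\in\CC[\bx]$ put
\[
\Jac(f)=\CC[\bx]/(\partial_1f,\dots,\partial_nf),\quad \mu_f=\dim_\CC\Jac(f),\quad
\hess(f)=\det(\partial_i\partial_jf).
\]
For $n=0$ these are $\CC$, $1$ and $1$. Square brackets denote classes in a Jacobian algebra.

\begin{definition}[{\cite[Section~4.1]{BTW16}}]\label{def:inv}
Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with $\det E\ne0$. The polynomial
$f=\sum_i\prod_jx_j^{E_{ij}}$ is \emph{invertible} if both $f$ and its transpose
$\widetilde f=\sum_i\prod_jx_j^{E_{ji}}$ are weighted homogeneous with positive weights and have an
isolated critical point at the origin.
\end{definition}

Here the coefficients have been scaled to $1$, and we have discarded polynomials with a linear
monomial, for which all the algebras below are zero. Normalize the weights $q_i$ of $f$ and
$\widetilde q_i$ of $\widetilde f$ so that both polynomials have weight $1$. Every variable occurs
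in some monomial and no monomial is linear, so
\begin{equation}\label{eq:weights}
0<q_i<1,\qquad 0<\widetilde q_i<1,\qquad
(\widetilde q_1,\dots,\widetilde q_n)=(1,\dots,1)E^{-1}.
\end{equation}
By \cite{KS}, an invertible polynomial is a sum, in disjoint sets of variables, of invertible
polynomials
\begin{equation}\label{eq:atomic}
x_1^{a_1}x_2+x_2^{a_2}x_3+\dots+x_n^{a_n}x_{n+1},\qquad a_i\ge1,
\end{equation}
where either $x_{n+1}:=1$ (\emph{chain type}) or $n\ge2$ and $x_{n+1}:=x_1$ (\emph{loop type}).

Let $G_f$ be the finite group of all $g=(g_1,\dots,g_n)\in(\CC^*)^n$ with $f(g\bx)=f(\bx)$.
For $g\in G_f$ write $g_i=\epi[\alpha_i]$ with $0\le\alpha_i<1$, and put
\[
\age(g)=\sum_i\alpha_i,\qquad I_g^c=\{i\mid g_i\ne1\},\qquad d_g=|I_g^c|,\qquad f^g=f|_{\Fix(g)}.
\]
Setting $x_i=0$ for $i\in I_g^c$ gives a surjection $\Jac(f)\to\Jac(f^g)$
\cite[Proposition~7]{BTW16}.

\begin{lemma}\label{lem:group}
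Let $f$ be of chain or loop type.
\begin{enumerate}
\item If $g\in G_f\setminus\{\id\}$, then $I_g^c=\{1,\dots,k\}$ for some $k\ge1$. For a loop $k=n$,
and for a chain $a_k\ge2$.
\item There is $t\in G_f$ with $\det t\neq1$ such that $I_t^c\subseteq I_g^c$ for all
$g\in G_f\setminus\{\id\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $g_i^{a_i}g_{i+1}=1$, where $g_{n+1}=1$ for a chain and $g_{n+1}=g_1$ for a loop. Thus
$g_i=1$ implies $g_{i+1}=1$. For a chain, $g_k\ne1=g_k^{a_k}$ forces $a_k\ge2$.

(2) Let $\beta$ be the first column of $E^{-1}$ and $t=(\epi[\beta_1],\dots,\epi[\beta_n])$. Since
$E\beta$ is integral, $t\in G_f$, and $\det t=\epi[\widetilde q_1]\ne1$ by \eqref{eq:weights}. For a
chain $\beta=(1/a_1,0,\dots,0)$, so $I_t^c=\{1\}$. In both cases the inclusion follows from (1).
\end{proof}

\section{The orbifold Jacobian algebra}\label{sec:jac}

Let $f$ be invertible and $G\subseteq G_f$. We use the explicit form of $\Jac'(f,G)$ from
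\cite[Theorem~21 and Corollary~43]{BTW16}, as does \cite[Section~3]{BT}. As a vector space,
\[
\Jac'(f,G)=\bigoplus_{g\in G}\Jac(f^g)\,\widetilde v_g .
\]
The summand indexed by $g$, called the \emph{$g$-sector}, has the parity of $d_g$. An element $t$
of the group acts by
\begin{equation}\label{eq:action}
[\phi(\bx)]\,\widetilde v_g\longmapsto
\Bigl(\prod_{i\in I_g^c}t_i^{-1}\Bigr)[\phi(t\bx)]\,\widetilde v_g .
\end{equation}
The algebra $\Jac'(f,G)$ is the subalgebra of $\Jac'(f,G_f)$ formed by the sectors $g\in G$.
For a sum $f=f_1\oplus f_2$ in disjoint variables we have $G_f=G_{f_1}\times G_{f_2}$ and the
K\"unneth property
\begin{equation}\label{eq:kunneth}
\Jac'(f,G_f)\cong\Jac'(f_1,G_{f_1})\otimes\Jac'(f_2,G_{f_2}).
\end{equation}
This is a tensor product of $\ZZ/2\ZZ$-graded algebras, and the isomorphism respects sectors and
group actions.

For $f$ of chain or loop type, the product $\circ$ is $\CC[\bx]$-bilinear with unit
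$\widetilde v_\id$, and for $g,h\ne\id$
\begin{equation}\label{eq:jacprod}
\widetilde v_g\circ\widetilde v_h=
\begin{cases}
0,& gh\ne\id,\\
(-1)^{d_g(d_g-1)/2}\,\epi[-\tfrac12\age(g)]\,m_g\,[D_g]\,\widetilde v_\id,& gh=\id.
\end{cases}
\end{equation}
Here
\[
D_g=\det(\partial_i\partial_jf)_{i,j\in I_g^c},
\]
and the constant $m_g\in\CC^*$ is fixed by the equation
\begin{equation}\label{eq:m}
\frac{m_g}{\mu_{f^g}}\,[\hess(f^g)D_g]=\frac1{\mu_f}\,[\hess(f)]\quad\text{in }\Jac(f).
\end{equation}
The proof of the theorem uses only that $m_g$ is non-zero and depends only on the set $I_g^c$.

\begin{definition}
The \emph{orbifold Jacobian algebra} is $\Jac(f,G)=\Jac'(f,G)^G$.
\end{definition}

\begin{remark}
The condition on $\widetilde f$ in Definition~\ref{def:inv} is not repeated in \cite{BT}. It is a
hypothesis of the construction of $\Jac'(f,G)$ in \cite{BTW16}, and it cannot be dropped. For
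$f=x_1x_2+x_2^3$ and $g=(\epi[2/3],\epi[1/3])$, formula \eqref{eq:jacprod} would make
$\widetilde v_g$ both invertible and of square zero, so it would not define an associative algebra.
The condition only excludes chains with $a_1=1$. Other exponents $a_i=1$ are allowed throughout this
note.
\end{remark}

\section{Shklyarov's product formula}\label{sec:shk}

For $p\in\CC[\bx]$ put $l_i(p)=p(y_1,\dots,y_{i-1},x_i,\dots,x_n)$. The \emph{difference
derivatives} of $p$ are the polynomials
\[
\nabla_i^{\bx\to(\bx,\by)}(p)=\frac{l_i(p)-l_{i+1}(p)}{x_i-y_i}\in\CC[\bx,\by].
\]
Directly from the definition,
\begin{gather}
\sum_i(x_i-y_i)\nabla_i(p)=p(\bx)-p(\by),\label{eq:tele}\\
\nabla_i(pq)=l_i(p)\,\nabla_i(q)+\nabla_i(p)\,l_{i+1}(q).\label{eq:leibniz}
\end{gather}
Put
\[
F_i(\bx,\by)=\nabla_i^{\bx\to(\bx,\by)}(f),\qquad
F_{ij}(\bx,\by,\bz)=\nabla_j^{\by\to(\by,\bz)}(F_i).
\]
Then $F_i(\bx,\bx)=\partial_if$. Also $F_i$ does not involve $y_j$ for $j>i$, so $F_{ij}=0$ for
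$j>i$.

Let $\CC[\theta]$ and $\CC[\partial_\theta]$ be the exterior algebras on odd generators
$\theta_1,\dots,\theta_n$ and $\partial_{\theta_1},\dots,\partial_{\theta_n}$. The first acts on the
second, $\theta_i$ being the odd derivation with $\theta_i(\partial_{\theta_j})=\delta_{ij}$. For a
set $I$ of indices, $\theta_I$ and $\partial_{\theta_I}$ are the products in increasing order.
Tensor products obey the Koszul sign rule. Let $\bx^g$ be obtained from $\bx$ by setting $x_i=0$ for
$i\in I_g^c$, and define
\begin{align*}
\rmH_f(\bx,\by,\bz)&=\sum_{j\le i}F_{ij}(\bx,\by,\bz)\,\theta_i\otimes\theta_j,\\
\rmH_{f,g}(\bx)&=\sum_{i,j\in I_g^c,\ j<i}\frac1{1-g_j}\,
\nabla_j^{\bx\to(\bx,\bx^g)}\bigl(F_i(\bx,g\bx)\bigr)\,\theta_j\theta_i,\\
Q_{g,h}&=\rmH_f(\bx,g\bx,\bx)+\rmH_{f,g}(\bx)\otimes1+1\otimes\rmH_{f,h}(g\bx).
\end{align*}
Let $\Upsilon$ be the $\CC[\bx]$-linear map given, for $p_1,p_2\in\CC[\theta]$ and
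$s_1,s_2\in\CC[\partial_\theta]$, by
\[
\Upsilon(p_1\otimes p_2\otimes s_1\otimes s_2)=(-1)^{|s_1||p_2|}\,p_1(s_1)\,p_2(s_2).
\]
If $e=\frac12(d_g+d_h-d_{gh})$ is a non-negative integer, let $\sigma_{g,h}\in\Jac(f^{gh})$ be the
class of the coefficient of $\partial_{\theta_{I_{gh}^c}}$ in
\begin{equation}\label{eq:sigma}
\frac1{e!}\,\Upsilon\Bigl(Q_{g,h}^{\,e}\otimes\partial_{\theta_{I_g^c}}\otimes
\partial_{\theta_{I_h^c}}\Bigr).
\end{equation}
Otherwise let $\sigma_{g,h}=0$. In particular $\sigma_{g,\id}=\sigma_{\id,g}=1$. Shklyarov's algebra
is
\[
\A^*(f,G)=\bigoplus_{g\in G}\Jac(f^g)\,\xi_g,\qquad
[\phi]\xi_g\cup[\psi]\xi_h=[\phi\psi\,\sigma_{g,h}]\,\xi_{gh},
\]
where $\xi_g$ has the parity of $d_g$. As $\sigma_{g,h}$ does not depend on $G$, this is the
subalgebra of $\A^*(f,G_f)$ formed by the sectors $g\in G$. We quote three facts from
\cite[Theorems~3.1 and~3.4, Proposition~2.6]{S17}.
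\begin{enumerate}
\item[(S1)] $\A^*(f,G)$ is the Hochschild cohomology of the curved algebra $(\CC[\bx],f)$ with
coefficients in $\CC[\bx]\rtimes G$. The group $G$ acts on it by algebra automorphisms, according to
\eqref{eq:action} with $\xi_g$ in place of $\widetilde v_g$.
\item[(S2)] The K\"unneth property \eqref{eq:kunneth} holds with $\A^*$ in place of $\Jac'$.
\item[(S3)] $\A^*(f,G)^G\cong\HH^*(\MF_G(f))$ as $\ZZ/2\ZZ$-graded algebras.
\end{enumerate}

\section{Results}

\begin{theorem}\label{thm:main}
Let $f$ be invertible and $G\subseteq G_f$. There is a $G$-equivariant isomorphism of
$\ZZ/2\ZZ$-graded algebras $\Jac'(f,G)\cong\A^*(f,G)$ which preserves the sectors. Hence
$\Jac(f,G)\cong\HH^*(\MF_G(f))$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and (S3). An isomorphism for $G_f$ that preserves the
sectors restricts to one for $G$, so we may take $G=G_f$. By \eqref{eq:kunneth} and (S2) we may
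assume that $f$ is of chain or loop type. The two cases of \eqref{eq:jacprod} are matched by the
following two propositions.

\begin{proposition}\label{prop:zero}
If none of $g$, $h$, $gh$ is the identity, then $\sigma_{g,h}=0$.
\end{proposition}
\begin{proof}
Take $t$ as in Lemma~\ref{lem:group}(2). It acts trivially on $\Jac(f^{gh})$ and multiplies each of
$\xi_g$, $\xi_h$, $\xi_{gh}$ by $(\det t)^{-1}$. Applying $t$ to
$\xi_g\cup\xi_h=\sigma_{g,h}\xi_{gh}$ gives $(\det t)^{-2}\sigma_{g,h}=(\det t)^{-1}\sigma_{g,h}$,
and $\det t\ne1$.
\end{proof}

\begin{proposition}\label{prop:inverse}
For $g\ne\id$ there is $\kappa_g\in\CC^*$, depending only on $I_g^c$, such that
\[
\sigma_{g,g^{-1}}=(-1)^{d_g(d_g-1)/2}\,\kappa_g
\Bigl(\prod_{i\in I_g^c}\frac1{g_i-1}\Bigr)[D_g].
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:det} (Section~\ref{sec:det}) to the matrix of Lemma~\ref{lem:euler}
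(Section~\ref{sec:euler}).
\end{proof}

For $g\neq\id$, the scalar in front of $[D_g]$ in \eqref{eq:jacprod}, divided by the one in
Proposition~\ref{prop:inverse}, is
\[
r_g=\frac{m_g}{\kappa_g}\prod_{i\in I_g^c}\epi\Bigl[-\frac{\alpha_i}2\Bigr](g_i-1)
=\frac{m_g}{\kappa_g}\prod_{i\in I_g^c}2\sqrt{-1}\,\sin(\pi\alpha_i)\ne0 .
\]
Passing to $g^{-1}$ keeps $I_g^c$ and replaces $\alpha_i$ by $1-\alpha_i$ for $i\in I_g^c$, so
$r_g=r_{g^{-1}}$. Choose square roots $\lambda_g=\lambda_{g^{-1}}$ of $r_g$, put $\lambda_\id=1$,
and define
\[
\Jac'(f,G)\longrightarrow\A^*(f,G),\qquad
[\phi]\,\widetilde v_g\longmapsto\lambda_g[\phi]\,\xi_g .
\]
This map is bijective, $\CC[\bx]$-linear and equivariant, and it preserves the unit, the sectors and
the parity. It is multiplicative by Propositions~\ref{prop:zero} and~\ref{prop:inverse}, because
$\lambda_g\lambda_{g^{-1}}=r_g$.
\end{proof}

\subsection{The structure constant as a determinant}\label{sec:det}

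In this subsection we use nothing about $f$ except that $f(g\bx)=f(\bx)$. Fix $g\ne\id$ and put
\[
I=I_g^c,\qquad d=d_g,\qquad u_i=(1-g_i)x_i,
\]
so that $u_i=0$ for $i\notin I$. Write $\theta_i$ for $\theta_i\otimes1$ and $\eta_i$ for
$1\otimes\theta_i$. Let $K$ be the exterior algebra over $\CC[\bx]$ on $\theta_i,\eta_i$ $(i\in I)$,
and let $Q\in K$ be obtained from $Q_{g,g^{-1}}$ by setting $\theta_i=\eta_i=0$ for $i\notin I$.

For $h=g^{-1}$ we have $e=d$ and $I_{gh}^c=\emptyset$. The only monomial of $Q_{g,g^{-1}}^{\,d}$ that
contributes to the constant term of \eqref{eq:sigma} is $\theta_I\eta_I$. It contributes with the
factor $(-1)^{d^2}\theta_I(\partial_{\theta_I})^2=(-1)^d$. Therefore
\begin{equation}\label{eq:top}
\sigma_{g,g^{-1}}=(-1)^d\,[c],\qquad\text{where}\quad \frac{Q^d}{d!}=c\,\theta_I\eta_I .
\end{equation}
Let $\delta$ be the odd $\CC[\bx]$-linear derivation of $K$ with $\delta\theta_i=u_i$ and
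$\delta\eta_i=-u_i$.

\begin{lemma}\label{lem:dQ}
We have $\delta Q=\sum_{i\in I}\partial_if\cdot(\theta_i+\eta_i)$.
\end{lemma}
\begin{proof}
Write $Q=C+A+B$, where $C$, $A$ and $B$ come from $\rmH_f$, $\rmH_{f,g}$ and $\rmH_{f,g^{-1}}$. Put
$P_i=F_i(\bx,g\bx)$ and $P_i'=F_i(g\bx,\bx)$. It suffices to show that
\[
\delta C=\sum_{i\in I}\bigl((\partial_if-P_i)\theta_i+(\partial_if-P'_i)\eta_i\bigr),\quad
\delta A=\sum_{i\in I}P_i\theta_i,\quad \delta B=\sum_{i\in I}P_i'\eta_i .
\]

\emph{The term $C$.} We have
\begin{align*}
\sum_j(y_j-z_j)F_{ij}&=F_i(\bx,\by)-F_i(\bx,\bz),\\
\sum_i(x_i-y_i)F_{ij}&=F_j(\bx,\bz)-F_j(\by,\bz).
\end{align*}
The first line is \eqref{eq:tele} in the variables $\by$. For the second, apply
$\nabla_j^{\by\to(\by,\bz)}$ to $\sum_i(x_i-y_i)F_i=f(\bx)-f(\by)$. By \eqref{eq:leibniz}, the
$i$-th summand gives $0$ for $i<j$, gives $(x_j-y_j)F_{jj}-F_j(\bx,\bz)$ for $i=j$, and gives
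$(x_i-y_i)F_{ij}$ for $i>j$. The right side gives $-F_j(\by,\bz)$.

At $\by=g\bx$, $\bz=\bx$ the two lines read
\[
\sum_{j\in I}u_jF_{ij}=\partial_if-P_i,\qquad \sum_{i\in I}u_iF_{ij}=\partial_jf-P_j'.
\]
Since $\delta(\theta_i\eta_j)=u_j\theta_i+u_i\eta_j$, this is the formula for $\delta C$.

\emph{The term $A$.} Here all summation indices lie in $I$. Let $\pi_j$ be the substitution $x_k=0$
for all $k\in I$ with $k<j$. By definition,
\[
A=\sum_{j<i}A_{ji}\,\theta_j\theta_i,\qquad u_jA_{ji}=\pi_jP_i-\pi_{j+1}P_i .
\]
Telescoping gives $\sum_{j<k}u_jA_{jk}=P_k-\pi_kP_k$. Next, $\sum_iu_iP_i=f(\bx)-f(g\bx)=0$ by
\eqref{eq:tele}. Applying $\pi_k-\pi_{k+1}$ to this relation and dividing by $u_k$ gives
$\sum_{i>k}u_iA_{ki}=-\pi_kP_k$. So the coefficient of $\theta_k$ in $\delta A$ is
\[
\sum_{j<k}u_jA_{jk}-\sum_{i>k}u_iA_{ki}=P_k .
\]

\emph{The term $B$.} Take the formula for $\delta A$ with $g^{-1}$ in place of $g$, and substitute
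$g\bx$ for $\bx$. This turns $(1-g_i^{-1})x_i$ into $-u_i=\delta\eta_i$ and $F_i(\bx,g^{-1}\bx)$ into
$P_i'$, which is the formula for $\delta B$.
\end{proof}

The next lemma says that $\delta Q$ determines $Q^d$ modulo the coefficients of $\delta Q$.

\begin{lemma}\label{lem:koszul}
Let $u_1,\dots,u_d$ be a regular sequence in $\CC[\bx]$. Let $K$ be the exterior algebra over
$\CC[\bx]$ on $\theta_1,\dots,\theta_d,\psi_1,\dots,\psi_d$, with the odd derivation
$\delta\theta_i=u_i$, $\delta\psi_i=0$. Suppose that a $2$-form $Q\in K$ satisfies
$\delta Q=\sum_ip_i\psi_i$, and that $p_i=\sum_jN_{ij}u_j$ for a polynomial matrix $N$. Then
\[
\frac{Q^d}{d!}\equiv(-1)^{d(d-1)/2}\det N\cdot\theta_1\cdots\theta_d\,\psi_1\cdots\psi_d
\pmod{(p_1,\dots,p_d)}.
\]
\end{lemma}
\begin{proof}
For $Q_0=\sum_{i,j}N_{ij}\theta_j\psi_i$ the formula is an equality, because
$Q_0^d/d!=\prod_i\bigl(\sum_jN_{ij}\theta_j\psi_i\bigr)$. Moreover $\delta(Q-Q_0)=0$.

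The complex $K$ is a direct sum of copies of the Koszul complex of $u_1,\dots,u_d$, one for each
monomial in $\psi$. So it is exact in positive $\theta$-degree \cite[Corollary~1.6.14]{BH}. Hence
\[
Q=Q_1+\delta T,\qquad Q_1=Q_0+Z,
\]
where $T$ is a $3$-form and $Z$ is a $2$-form in the $\psi_i$ alone. Any term of $Q_1^d$ containing
$Z$ has more than $d$ factors $\psi_i$, so $Q_1^d=Q_0^d$.

Modulo $(p_1,\dots,p_d)$ both $Q$ and $Q_1$ are cycles, and so is
$S=\sum_{k=0}^{d-1}Q^kQ_1^{d-1-k}$. Therefore
\[
Q^d-Q_1^d=(\delta T)S\equiv\delta(TS)=0,
\]
since $TS$ has degree $2d+1$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $M=(M_{ij})_{i,j\in I}$ be any polynomial matrix with $\partial_if=\sum_{j\in I}M_{ij}x_j$ for
all $i\in I$. Then
\[
\sigma_{g,g^{-1}}=(-1)^{d(d-1)/2}\Bigl(\prod_{i\in I}\frac1{g_i-1}\Bigr)[\det M].
\]
\end{lemma}
\begin{proof}
Put $\psi_i=\theta_i+\eta_i$, so that $\delta\psi_i=0$ and $\theta_I\psi_I=\theta_I\eta_I$. By
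Lemma~\ref{lem:dQ}, we may apply Lemma~\ref{lem:koszul} with $p_i=\partial_if$ and
$N_{ij}=M_{ij}/(1-g_j)$. Now use \eqref{eq:top}.
\end{proof}

\subsection{Euler's identity for chains and loops}\label{sec:euler}

\begin{lemma}\label{lem:euler}
Let $f$ be of chain or loop type, $g\in G_f\setminus\{\id\}$ and $I=I_g^c$. There are numbers
$0<w_i<1$ $(i\in I)$, depending only on $I$, such that
\[
\partial_if=\sum_{j\in I}M_{ij}x_j\quad(i\in I),\qquad
M_{ij}=\frac{w_j}{1-w_i}\,\partial_i\partial_jf .
\]
In particular $\det M=\kappa_gD_g$ with $\kappa_g=\prod_{i\in I}w_i/(1-w_i)\ne0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:group}, $I=\{1,\dots,k\}$. For a loop, $k=n$ and we take $w_i=q_i$. For a chain,
put $w_i=0$ for $i>k$ and define $w_k,\dots,w_1$ in turn by $a_iw_i+w_{i+1}=1$. Then
$w_k=1/a_k\in(0,1)$, and $w_{i+1}\in(0,1)$ implies $w_i\in(0,1)$.

In both cases the first $k$ monomials of \eqref{eq:atomic} have $w$-weight $1$, and the remaining
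ones involve no $x_i$ with $i\in I$. So for $i\in I$ the polynomial $\partial_if$ is homogeneous of
$w$-weight $1-w_i$. Euler's identity for it is
$(1-w_i)\,\partial_if=\sum_{j\in I}w_jx_j\,\partial_j\partial_if$.
\end{proof}

This completes the proof of Proposition~\ref{prop:inverse}, and with it the proof of
Theorem~\ref{thm:main}.

\section{Weighted homogeneous polynomials}

We end with a by-product that was not needed above. Shklyarov's formula applies to any polynomial
with isolated critical points, and so does Lemma~\ref{lem:det}. A matrix $M$ as in that lemma always
exists: for $i\in I_g^c$ we have $(\partial_if)(g\bx)=g_i^{-1}(\partial_if)(\bx)$, so $\partial_if$
vanishes on $\Fix(g)$. In the weighted homogeneous case, $\det M$ satisfies the normalization
\eqref{eq:m}.

\begin{proposition}\label{prop:general}
Let $f$ be weighted homogeneous with positive weights and an isolated critical point at the origin.
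Let $g\ne\id$ be a diagonal symmetry of finite order, and let $M$ be as in Lemma~\ref{lem:det}. Then
\[
\frac1{\mu_{f^g}}[\hess(f^g)\det M]=\frac1{\mu_f}[\hess(f)]\quad\text{in }\Jac(f).
\]
\end{proposition}
\begin{proof}
Consider the $n\times n$ polynomial matrices $N$ with $\partial_if=\sum_jN_{ij}x_j$ for all $i$. By
Lemma~\ref{lem:koszul} with $u_j=x_j$, they all have the same class $[\det N]$. One of them is the
Euler matrix $N_{ij}=\frac{q_j}{1-q_i}\partial_i\partial_jf$. Its determinant is $\hess(f)/\mu_f$,
because $\mu_f=\prod_i(1-q_i)/q_i$ by \cite{MO}. (The equality $[\det N]=[\hess(f)]/\mu_f$ is a case
of a theorem of Scheja and Storch \cite{SS}.)

For $i\notin I_g^c$ we have $\partial_if\equiv\partial_if^g$ modulo $(x_j\mid j\in I_g^c)$. So
another choice of $N$ is block triangular, with diagonal blocks $M$ and the Euler matrix of $f^g$.
Its determinant is $\det M\cdot\hess(f^g)/\mu_{f^g}$.
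\end{proof}

For chains and loops, comparison with \eqref{eq:m} gives $m_g=\kappa_g$. Thus
$r_g=\prod_{i\in I_g^c}2\sqrt{-1}\sin(\pi\alpha_i)$, and Proposition~\ref{prop:inverse} becomes
exactly the formula of \cite[Proposition~10]{BT}.

\end{document}
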